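\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\bibpunct[, ]{(}{)}{,}{a}{}{,}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\bP}{\mathbf P}
\newcommand{\br}{\mathbf r}
\newcommand{\eps}{\varepsilon}
\newcommand{\beps}{\bm\varepsilon}
\newcommand{\id}{\mathbf 1}
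\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\var}{var}

\title{When Can Heterogeneous Data Be Fused? A Sharp Sample-Complexity Threshold for Conditional Optimization via Optimal Transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
One way to make conditional decisions from $K$ biased data sources is to hedge against every target law in an intersection of $K$ Wasserstein balls, one around each source. The intersection is meant to extract more than pooling the sources or trusting one of them. We determine how many samples are needed to realize this advantage. Call a data-driven decision $\kappa$-competitive if it is as good as the best decision of an oracle that knows the source laws but must enlarge all radii by the factor $\kappa$. We prove that the sample complexity has a sharp threshold in $\kappa$, and we compute it. For the $1$-Wasserstein distance with equal radii $\rho$, the threshold is $3-2/K$ in every norm. Above it, $O(\rho^{-2})$ samples suffice in any dimension $d$, for arbitrary bounded losses and conditioning events, and one ball around the pooled data achieves this optimal order. Below it, every procedure needs $\rho^{-d}$ samples, up to a logarithm. We also find the exact threshold for unequal radii, for Wasserstein distances of every order under the $\ell_1$ norm, and for the Euclidean $2$-Wasserstein distance with equal radii. In each case it is attained by solving $K$ single-source problems and keeping the best. No method with a dimension-free sample size has a better worst-case guarantee.
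\end{abstract}

\section{Introduction}

A firm that enters a new market must often solve a conditional problem
\begin{align*}
\min_{\beta\in\cD}\ \E_Q[\ell(\beta,\xi)\mid \xi\in\cN]
\end{align*}
without data from the target law $Q$. It may instead have samples from related laws $P_1,\dots,P_K$, together with bounds $\eps_k$ on their Wasserstein distances to $Q$. The laws consistent with this information form an intersection of $K$ balls, and it is natural to minimize the worst conditional loss over that intersection. \citet{REMK24} developed this distributionally robust optimization (DRO) model for unconditional problems, and \citet{LW26} extended it to conditional ones.

The case for the model rests on fusion. Sources with opposite biases can confine the target to a set much smaller than any one ball, and pooling discards this information. Existing work mainly studies how to compute with the intersection once its centers are given. The centers, however, must be estimated. For a single ball this causes no curse of dimensionality \citep{G23}. It has not been known whether the same holds for the gain from fusion, or what the best procedure is if it does not.

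We answer both questions. We compare a data-driven decision with that of an oracle who knows $P_1,\dots,P_K$ exactly but uses the radii $\kappa\eps_k$. The factor $\kappa$ measures how much of the information in the sources has been lost. Our main result, Theorem~\ref{th:main}, identifies a threshold $\kappa^*$ such that, for the $p$-Wasserstein distance in dimension $d>2p$ and radii of order $\rho$, the required number of samples is
\begin{align*}
\rho^{-2p}\quad\text{if }\kappa>\kappa^*,
\qquad\qquad
\rho^{-d}\ \text{up to a logarithm}\quad\text{if }1<\kappa<\kappa^*.
\end{align*}
For $p=1$ and any norm, $\kappa^*$ is the value of an explicit $K\times K$ matrix game, and it equals $3-2/K$ for equal radii.

The procedures that attain the threshold make no attempt at fusion. One solves $K$ single-source problems and keeps the best. For $p=1$, another uses a single ball around a weighted pool of the data, and it works even with one observation per source. Their guarantees need no regularity of the loss or of the event, and they do not deteriorate when the event is rare. The lower bound applies to all procedures, whatever their running time. Hence no reformulation, relaxation or tuning rule for the intersection model can improve on these simple methods in the worst case, unless the sample size is exponential in the dimension. The same holds for the equally weighted distance model of \citet{LW26} when $p=1$.

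The obstruction does not depend on an unusual loss. It already occurs for a newsvendor loss. Moreover, for every loss and event, a logarithmic number of binary context variables can hide the differences between the sources so well that no valid confidence bound improves on pooling.

\subsection{Related Literature}

\noindent\textbf{Multi-source DRO.}
The exact reformulations of \citet{REMK24} and \citet{LW26} have size exponential in $K$. \citet{SSPK26} give tractable decision-rule bounds and show that they dominate balls around mixtures of the sources. \citet{KAW25} center one ball at a weighted empirical law and observe that intersections behave poorly with one sample per source. The finite-sample guarantees of \citet{REMK24} and \citet{KAW25} require the balls to cover the target, so their radii decay at dimension-dependent rates. Pooled balls are therefore not new. Their dimension-free analysis under conditioning and their optimality among all procedures are, to our knowledge, new.

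\noindent\textbf{Statistical guarantees for one ball.}
Dimension-free bounds for unconditional problems are due to \citet{LR18}, \citet{G23} and \citet{LM24}, among others. Like them, we control a low-dimensional family of dual potentials. Conditional single-ball models were studied by \citet{EM22} and \citet{N24}. Theorem~\ref{th:ball} gives a two-sided dimension-free guarantee for the conditional model.

\noindent\textbf{Lower bounds and approximation factors.}
\citet{NR22} showed that estimating a Wasserstein distance suffers from the curse of dimensionality; see also \citet{KW26}. This suggests that the exact intersection value is hard to estimate, but it does not locate a threshold. We use the moment-matching method of \citet{VV11} and \citet{WY19}. Thresholds for domain-independent sample complexity occur in hypothesis selection, where \citet{BKM19} used collision arguments and \citet{AACS25} obtained the factor $3-2/n$ for mixtures of $n$ known hypotheses. That factor also describes random dictatorship in metric voting \citep{AP17}, and our upper bound uses a similar averaged triangle inequality. In our problem the centers themselves are unknown, and the extremal configurations are different.

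\subsection{Notations}

We write $[K]=\{1,\dots,K\}$ and let $\Delta_K$ be the probability simplex. For a norm $\|\cdot\|$ on $\R^d$ and $p\ge1$, $W_p^p(P,Q)$ is the minimum of $\E\|\xi-\xi'\|^p$ over couplings of $P$ and $Q$. Recall that $W_p$ is a metric and that $W_p^p$ is jointly convex. The law $Q$ conditioned on $\cN$ is $Q^{\cN}$, and $\delta_\xi$ is the point mass at $\xi$. Logarithms are natural, and $\sup\emptyset=-\infty$.

\section{Conditional Optimization with Sampled Sources}\label{sec:model}

\subsection{The Population Problem}

Let $\Xi\subset\R^d$ be compact with diameter at most one, and let $\cN\subseteq\Xi$ be a nonempty Borel set. Fix $0<a\le b\le1$, with $a=b=1$ in the unconditional case $\cN=\Xi$. The decision set $\cD$ is finite, and each loss $\ell(\beta,\cdot)$ is bounded and measurable. Put
\begin{align*}
\cQ=\{Q\text{ a law on }\Xi:\ Q(\cN)\in[a,b]\},\qquad \cR_\beta(Q)=\E_Q[\ell(\beta,\xi)\mid\xi\in\cN].
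\end{align*}
For source laws $\bP=(P_1,\dots,P_K)$ on $\Xi$, with $K\ge2$, and radii $\beps$, the intersection model has value
\begin{align}\label{eq:V}
V_{\bP}(\beta,\beps)=\sup\{\cR_\beta(Q):\ Q\in\cQ,\ W_p(Q,P_k)\le\eps_k\ \ \forall k\in[K]\}.
\end{align}
We call $\bP$ \emph{compatible} with $\beps$ if the feasible set is nonempty, as it is whenever the assumed bounds hold for the true target. We write $\beps=\rho\br$, where $1=r_1\le\dots\le r_K$. Thus $\rho$ is the scale of the biases and $\br$ is their profile.

We will also use the single-ball value and the equally weighted distance model:
\begin{align*}
U_P(\beta,u)&=\sup\{\cR_\beta(Q):\ Q\in\cQ,\ W_p^p(Q,P)\le u\},\\
V^{\rm II}_{\bP}(\beta,\rho)&=\sup\Big\{\cR_\beta(Q):\ Q\in\cQ,\ \frac1K\sum_{k=1}^KW_p^p(Q,P_k)\le\rho^p\Big\}.
\end{align*}

\subsection{Competitive Procedures}

A procedure knows everything except $\bP$. It observes $N$ independent samples from each source and returns a possibly randomized decision $\widehat\beta$.

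\begin{definition}[Competitiveness and sample complexity]\label{def:comp}
A procedure is \emph{$\kappa$-competitive} with confidence $1-\delta$ if, for every $\bP$ compatible with $\beps$,
\begin{align*}
V_{\bP}(\widehat\beta,\beps)\le\min_{\beta\in\cD}V_{\bP}(\beta,\kappa\beps)\qquad\text{with probability at least }1-\delta.
\end{align*}
For fixed $(\Xi,\cN,a,b,\br)$, let $N^*(\kappa,\rho)$ be the least $N$ such that every problem with two decisions admits a $\kappa$-competitive procedure with confidence $3/4$.
\end{definition}

Restricting to two decisions only strengthens the lower bounds. The procedures of Section~\ref{sec:upper} handle any finite $\cD$ at a logarithmic cost.

\section{A Sharp Threshold}\label{sec:main}

Let $A_{kk}=1$ and $A_{jk}=(1+2r_j/r_k)^p$ for $j\ne k$. Define $\kappa_p(\br)$ through the matrix game
\begin{align}\label{eq:game}
\kappa_p(\br)^p=\min_{w\in\Delta_K}\max_{k\in[K]}\sum_{j=1}^Kw_jA_{jk}=\max_{\mu\in\Delta_K}\min_{j\in[K]}\sum_{k=1}^K\mu_kA_{jk}.
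\end{align}
Then $1<\kappa_p(\br)\le3$. In two basic cases,
\begin{align*}
\kappa_p(1,\dots,1)=\Big(3^p-\frac{3^p-1}{K}\Big)^{1/p},\qquad \kappa_1(r_1,r_2)=1+\frac{2r_1r_2}{r_1^2+r_2^2}.
\end{align*}
Set $\kappa^*=\sqrt5$ in case (c) of the next assumption, and $\kappa^*=\kappa_p(\br)$ in every other case.

\begin{assumption}[Geometry]\label{ass:geom}
One of the following holds:
\begin{enumerate}
\item[(a)] $p=1$, with an arbitrary norm and arbitrary $\br$;
\item[(b)] $p\ge1$, with the $\ell_1$ norm, $d\ge K$ and arbitrary $\br$;
\item[(c)] $p=2$, with the Euclidean norm, $d\ge2$ and equal radii.
\end{enumerate}
\end{assumption}

\begin{theorem}[Sample-complexity threshold]\label{th:main}
Suppose that Assumption~\ref{ass:geom} holds, that $\cN$ has nonempty interior, and that $d>2p$. For each $\kappa>1$ with $\kappa\ne\kappa^*$, there are $c,C>0$ such that, for all sufficiently small $\rho$,
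\begin{align*}
c\rho^{-2p}&\le N^*(\kappa,\rho)\le C\rho^{-2p}&&\text{if }\kappa>\kappa^*,\\
\frac{c\rho^{-d}}{\log(1/\rho)}&\le N^*(\kappa,\rho)\le C\rho^{-d}&&\text{if }\kappa<\kappa^*.
\end{align*}
In the first line, $C$ depends only on $K$, $p$ and $\kappa/\kappa^*$.
\end{theorem}

The upper bound in the second line is attained by the empirical intersection model. That model is therefore nearly optimal if one insists on a factor below $\kappa^*$, but the price is a sample size sufficient to learn each source in $W_p$. There is no intermediate exponent: any fixed improvement on $\kappa^*$ costs essentially as much as $\kappa=1.01$. We do not remove the logarithmic gap, treat the single value $\kappa=\kappa^*$, or determine the threshold outside Assumption~\ref{ass:geom}.

\begin{corollary}[Weighted-distance model]\label{co:weighted}
For $p=1$ and any norm, Theorem~\ref{th:main} holds with $\kappa^*=3-2/K$ when $V^{\rm II}$ replaces $V$ in Definition~\ref{def:comp} and in the notion of compatibility.
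\end{corollary}

\section{Dimension-Free Procedures above the Threshold}\label{sec:upper}

The results of this section hold for every norm and every event $\cN$, including $\cN=\{x_0\}\times\mathcal Y$. We first show that sampling error in one conditional ball can be absorbed into its radius. Let
\begin{align*}
\Gamma(\delta)=7+\sqrt{\tfrac12\log(2/\delta)}.
\end{align*}

\begin{theorem}[Two-sided guarantee for one conditional ball]\label{th:ball}
Let $\xi_1,\dots,\xi_n\in\Xi$ be independent, not necessarily identically distributed, and let $\omega\in\Delta_n$. Put $\widehat P=\sum_i\omega_i\delta_{\xi_i}$, $P=\E\widehat P$ and $t=\|\omega\|_2\,\Gamma(\delta/|\cD|)$. With probability at least $1-\delta$,
\begin{align*}
U_P(\beta,u)\le U_{\widehat P}(\beta,u+t)\le U_P(\beta,u+2t)\qquad\forall\beta\in\cD,\ u\ge0.
\end{align*}
\end{theorem}

The correction $t$ does not involve the dimension, the size of the loss, or the mass bound $a$. We next compare single balls with the intersection at the population level.

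\begin{proposition}[Best single source]\label{pr:pop}
If $\bP$ is compatible with $\beps$, then for every $\beta\in\cD$,
\begin{align*}
V_{\bP}(\beta,\beps)\le\min_{k\in[K]}U_{P_k}(\beta,\eps_k^p)\le V_{\bP}(\beta,\kappa^*\beps).
\end{align*}
\end{proposition}

Combining the two results gives the procedures. Here $\widehat P_k$ is the empirical law of $N_k$ samples from source $k$.

\begin{theorem}[Procedures attaining the threshold]\label{th:upper}
Let $\bP$ be compatible with $\beps$. Each of the following holds with probability at least $1-\delta$, simultaneously for all $\beta\in\cD$.
\begin{enumerate}
\item[(i)] Let $t_k=N_k^{-1/2}\,\Gamma(\delta/(K|\cD|))$ and $\widehat V(\beta)=\min_kU_{\widehat P_k}(\beta,\eps_k^p+t_k)$. If $\gamma>1$ satisfies $2t_k\le(\gamma^p-1)\eps_k^p$ for all $k$, then
\begin{align*}
V_{\bP}(\beta,\beps)\le\widehat V(\beta)\le V_{\bP}(\beta,\gamma\kappa^*\beps).
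\end{align*}
\item[(ii)] Let $p=1$ and $w\in\Delta_K$. Put $\widehat P_w=\sum_kw_k\widehat P_k$, $t=(\sum_kw_k^2/N_k)^{1/2}\,\Gamma(\delta/|\cD|)$ and $\widehat V(\beta)=U_{\widehat P_w}(\beta,w^\top\beps+t)$. Then
\begin{align*}
V_{\bP}(\beta,\beps)\le\widehat V(\beta)\le V_{\bP}(\beta,\beps'),\qquad \eps_k'=\eps_k\sum_jw_jA_{jk}+2t.
\end{align*}
For a minimizer $w$ in \eqref{eq:game}, $\eps'_k\le\kappa^*\eps_k+2t$.
\end{enumerate}
\end{theorem}

A minimizer $\widehat\beta$ of $\widehat V$ is thus competitive, and $\widehat V(\widehat\beta)$ bounds its conditional loss under the true target. With equal radii and equal sample sizes, part (ii) depends only on the total number of observations. Both procedures involve only single-ball problems, for which \citet[Corollary~3]{LW26} give a reformulation of linear size under their regularity conditions. An infinite decision set can be replaced by a finite $\tau$-net of its losses in the supremum norm, at an additive cost $\tau$.

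\section{Lower Bounds below the Threshold}\label{sec:lower}

The lower bound places many copies of one small configuration inside $\cN$. At each copy, a hidden label determines where the $K$ sources lie. Given the label, the sources disagree in a way that confines the target. Averaged over the label, they leave room for a much worse target. A copy that has been sampled only once cannot reveal which description is correct.

\begin{definition}[Template]\label{def:template}
A template consists of a finite label set $\cG$, points $z_g,x_{g,1},\dots,x_{g,K}\in\R^d$ for $g\in\cG$, a finitely supported law $Q^+$, and a nonzero $\lambda\in\R_+^K$. With $\pi_k=|\cG|^{-1}\sum_g\delta_{x_{g,k}}$, we require
\begin{align}\label{eq:template}
\frac1{|\cG|}\sum_{g\in\cG}\|z_g-x_{g,k}\|^p\le r_k^p
\quad\text{and}\quad
W_p(Q^+,\pi_k)\le r_k\qquad\forall k\in[K].
\end{align}
Its loss $f$ and its ratio $\chi$ are
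\begin{align*}
f(\xi)=\min_{g\in\cG}\sum_{k=1}^K\lambda_k\|\xi-x_{g,k}\|^p,\qquad
\chi=\Big(\frac{\E_{Q^+}[f]}{\sum_k\lambda_kr_k^p}\Big)^{1/p}.
\end{align*}
\end{definition}

The two conditions in \eqref{eq:template} make the labeled and the averaged sources compatible, respectively. The ratio measures how far the averaged problem exceeds the labeled one.

\begin{theorem}[Lower bound from a template]\label{th:lower}
Fix a template and $1\le\kappa<\chi$. There is $c\in(0,1)$ with the following property. If $\cN$ contains a closed ball of radius $R$ and $\rho\le c^2R$, then
\begin{align*}
N^*(\kappa,\rho)\ge\frac{cM}{\log M},\qquad M=\big\lceil(cR/\rho)^d\big\rceil.
\end{align*}
The hard problem is a choice between a constant loss and a Lipschitz loss.
\end{theorem}

\begin{proposition}[Extremal templates]\label{pr:templates}
Under Assumption~\ref{ass:geom}, for every $\kappa<\kappa^*$ there is a template with $\chi>\kappa$. For these templates, the constant in Theorem~\ref{th:lower} depends only on $(K,\br,p,a,\kappa)$.
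\end{proposition}

In particular, for a fixed small $\rho/R$ the sample complexity is exponential in $d$.

\begin{remark}[A newsvendor loss suffices]\label{rem:news}
Let $p=1$ and $\xi=(x,y)$, with norm $\|x\|_{\mathcal X}+|y|$ and $y$ ranging over an interval $\mathcal Y$ that contains $0$ in its interior. Let $\Xi=\mathcal X\times\mathcal Y$ and $\cN=\cN_{\mathcal X}\times\mathcal Y$, where $\cN_{\mathcal X}$ has nonempty interior. For $\kappa<\kappa^*$, the lower bound in Theorem~\ref{th:main} then holds with $d-1$ in place of $d$, for a choice between a constant loss and the loss $|y|$.
\end{remark}

\section{Beyond Worst-Case Losses: Hidden Contexts}\label{sec:hidden}

Theorem~\ref{th:lower} chooses the loss. We now fix an arbitrary loss, event, norm and order $p$, take equal radii $\rho$, and drop $\beta$ from the notation.

Append a context $z\in\{0,1\}^m$ that enters neither the loss nor the event, and use the transport cost $\|\xi-\xi'\|^p+\|z-z'\|_1$. A statistic $\widehat V$ of $N$ samples per source is an \emph{honest bound} if $\widehat V\ge V_{\bP'}(\beps)$ with probability at least $1-\delta$ for every compatible $\bP'$ on the extended space.

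\begin{theorem}[Gains over pooling can always be hidden]\label{th:hidden}
Suppose that $2^m\ge(m+1)^K(KN)^2/\delta$. Let $\bP$ be compatible on $\Xi$, and put $\overline P=K^{-1}\sum_kP_k$. For every honest bound $\widehat V$ there is a compatible $\bP'$ on $\Xi\times\{0,1\}^m$ such that
\begin{align*}
V_{\bP}(\beps)\le V_{\bP'}(\beps)\le V^{\rm II}_{\bP}(\rho),
\end{align*}
and yet, under $\bP'$, we have $\widehat V\ge U_{\overline P}(\rho^p)$ with probability at least $1-2\delta$.
\end{theorem}

The extended sources retain the whole population gain of the weighted-distance model, but no honest method can report it. For fixed $K$ and $\delta$, this takes only $m=O(\log N)$ context variables.

\begin{example}[Opposite biases]
Let $\Xi=\cN=[-1/2,1/2]$, $p=2$, $\rho\le1/4$, $\ell(\xi)=|\xi|$, $P_1=\delta_\rho$ and $P_2=\delta_{-\rho}$. Both multi-source models contain only $\delta_0$ and have value $0$, whereas pooling gives $2\rho$. If the direction of the bias varies with the context as in Theorem~\ref{th:hidden}, the population value remains $0$, but an honest bound must report at least $2\rho$ with high probability.
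\end{example}

\appendix

\section{Proofs of results in Section \ref{sec:main}}

This appendix uses the results of Sections~\ref{sec:upper} and~\ref{sec:lower}, which are proved independently below.

\begin{proof}[Proof of Theorem~\ref{th:main}]
If $V_{\bP}(\cdot,\beps)\le\widehat V\le V_{\bP}(\cdot,\kappa\beps)$, then a minimizer of $\widehat V$ satisfies the inequality in Definition~\ref{def:comp}. Theorem~\ref{th:upper}(i) with $\gamma=\kappa/\kappa^*$ therefore gives the upper bound for $\kappa>\kappa^*$. Theorem~\ref{th:lower} and Proposition~\ref{pr:templates} give the lower bound for $\kappa<\kappa^*$.

For the other upper bound, \citet[Theorem~1]{FG15} show that $\E W_p^p(\widehat P_k,P_k)\le C'N^{-p/d}$, uniformly over laws on a bounded set, when $d>2p$. Put $t=(\kappa-1)\rho/2$. By Markov's inequality, $N\ge C\rho^{-d}$ ensures that $\max_kW_p(\widehat P_k,P_k)\le t$ with probability at least $3/4$. On this event, the triangle inequality places the empirical intersection with radii $\eps_k+t$ between the population intersections with radii $\beps$ and $\kappa\beps$.

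It remains to prove $N^*\ge c\rho^{-2p}$. Choose distinct $\xi_1,\xi_2\in\cN$ and, if $a<1$, a point $\xi_0\in\Xi\setminus\cN$. Let $h$ be the smallest distance between these points, and let $\gamma=2(\kappa\rho/h)^p/a$, which is at most $1/4$ for small $\rho$. Let all sources equal one of the laws
\begin{align*}
P^\pm=a(\tfrac12\pm\gamma)\delta_{\xi_1}+a(\tfrac12\mp\gamma)\delta_{\xi_2}+(1-a)\delta_{\xi_0}.
\end{align*}
Take $\ell(0,\cdot)=1/2$ and $\ell(1,\cdot)=\id_{\{\xi_1\}}$. Under $P^+$, we have $V(1,\beps)\ge1/2+\gamma$. Under $P^-$, a law within distance $\kappa\rho$ adds at most $(\kappa\rho/h)^p$ to the mass of $\xi_1$, so $V(1,\kappa\beps)\le1/2-\gamma/2$. A competitive procedure must therefore distinguish $P^+$ from $P^-$ with probability $3/4$. Their Kullback--Leibler divergence is at most $16\gamma^2$, so Pinsker's inequality gives $16KN\gamma^2\ge1/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:weighted}]
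Let $Q_0$ be feasible for $V^{\rm II}_{\bP}(\beta,\rho)$, and let $\overline P=K^{-1}\sum_kP_k$. Convexity gives $V^{\rm II}_{\bP}(\beta,\rho)\le U_{\overline P}(\beta,\rho)$. For any $Q$,
\begin{align*}
\frac1K\sum_kW_1(Q,P_k)&\le W_1(Q,\overline P)+\frac1{K^2}\sum_{j\ne k}\big(W_1(P_j,Q_0)+W_1(Q_0,P_k)\big)\\
&\le W_1(Q,\overline P)+2\Big(1-\frac1K\Big)\rho.
\end{align*}
Theorem~\ref{th:ball} for the pooled sample now gives the upper bound above $3-2/K$. The empirical-center and two-point arguments in the preceding proof are unchanged.

For the lower bound below $3-2/K$, use template (a) of Proposition~\ref{pr:templates} with $\lambda_k=1/K$. The feasible laws constructed in the proof of Theorem~\ref{th:lower} are also feasible for $V^{\rm II}$. For $p=1$, the upper estimate \eqref{eq:low} uses only $\sum_k\lambda_kW_1(Q,P_k)\le\kappa\rho$. The same proof therefore applies.
\end{proof}

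\section{Proofs of results in Section \ref{sec:upper}}

\begin{proof}[Proof of Theorem~\ref{th:ball}]
By a union bound, it suffices to treat one decision. Subtract a constant so that $\sup_{\cN}\ell=0$, and write $c(\zeta,\xi)=\|\zeta-\xi\|^p\in[0,1]$. For $\mu\ge0$ and $\nu\in\R$, let $g_{\mu,\nu}=(\mu\ell+\nu)\id_{\cN}$ and
\begin{align*}
\phi_{\mu,\nu}(\xi)=\inf_{\zeta\in\Xi}\{c(\zeta,\xi)-g_{\mu,\nu}(\zeta)\}=\min\{h_\mu(\xi)-\nu,\ h^{\rm out}(\xi)\},
\end{align*}
where $h_\mu(\xi)=\inf_{\zeta\in\cN}\{c(\zeta,\xi)-\mu\ell(\zeta)\}$ and $h^{\rm out}(\xi)=\inf_{\zeta\in\Xi\setminus\cN}c(\zeta,\xi)$. The function $h_\mu$ takes values in $[0,1]$ and is continuous and nondecreasing in $\mu$. Each $\phi_{\mu,\nu}$ is continuous and has oscillation at most one. For every law $P'$,
\begin{align}\label{eq:conj}
\sup_Q\{\E_Q[g_{\mu,\nu}]-W_p^p(Q,P')\}=-\E_{P'}[\phi_{\mu,\nu}].
\end{align}
Indeed, ``$\le$'' follows by integrating against a coupling. For ``$\ge$'', split $\Xi$ into finitely many small Borel cells, send each cell to a near-minimizer for one of its points, and use the uniform continuity of $c$.

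\emph{Step 1: uniform convergence of the potentials.}
Up to an additive constant, each $\phi_{\mu,\nu}$ equals one with $|\nu|\le1$. Let $\sigma=\|\omega\|_2$, and let $s_i$ be independent random signs. We apply symmetrization and then the contraction lemma, which states that $1$-Lipschitz maps of the individual coordinates do not increase a Rademacher average \citep[Lemma~26.9]{SB14}. For either choice of sign,
\begin{align*}
\E\sup_{\mu,\nu}\pm\big(\E_{\widehat P}[\phi_{\mu,\nu}]-\E_P[\phi_{\mu,\nu}]\big)
\le2\,\E\sup_{\mu\ge0}\sum_is_i\omega_ih_\mu(\xi_i)+2\,\E\Big|\sum_is_i\omega_i\Big|.
\end{align*}
The last expectation is at most $\sigma$. Write $h_\mu=\int_0^1\id\{h_\mu>v\}\,dv$. For fixed $v$ and fixed data, the sets $\{i:h_\mu(\xi_i)>v\}$ are nested in $\mu$. The corresponding sums of $s_i\omega_i$ are thus partial sums in a fixed order, and their expected maximum is at most $2\sigma$ by Doob's $L^2$ inequality. The display is therefore at most $6\sigma$.

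Changing $\xi_i$ changes either supremum by at most $\omega_i$. By McDiarmid's inequality, with probability at least $1-\delta$,
\begin{align}\label{eq:unif}
\sup_{\mu,\nu}\big|\E_{\widehat P}[\phi_{\mu,\nu}]-\E_P[\phi_{\mu,\nu}]\big|\le t':=t-\sigma.
\end{align}

\emph{Step 2: separation.}
Assume \eqref{eq:unif}, and let $(P',P'')$ be $(P,\widehat P)$ or $(\widehat P,P)$. It suffices to prove $U_{P'}(u)\le U_{P''}(u+t)$. Take $Q\in\cQ$ with $W_p^p(Q,P')\le u$, and put $q=Q(\cN)$. Consider the convex set
\begin{align*}
S=\big\{(y_1,y_2,y_3):\ \exists Q'\text{ with }Q'(\cN)=y_1,\ \E_{Q'}[\ell\id_{\cN}]\ge y_2,\ W_p^p(Q',P'')\le y_3\big\}.
\end{align*}
We claim that $y^*=(q,\E_Q[\ell\id_{\cN}],u+t')$ lies in its closure. Otherwise some functional $\nu y_1+\mu y_2-\gamma y_3$ is strictly larger at $y^*$ than its supremum over $S$. Finiteness of that supremum forces $\mu,\gamma\ge0$, and the choice $Q'=Q$ rules out $\gamma=0$. Normalize $\gamma=1$. By \eqref{eq:conj}, the supremum equals $-\E_{P''}[\phi_{\mu,\nu}]$, while the value at $y^*$ is at most $-\E_{P'}[\phi_{\mu,\nu}]-t'$. This contradicts \eqref{eq:unif}.

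\emph{Step 3: restoring the mass constraint.}
By Step 2, there are laws $Q_n$ with
\begin{align*}
Q_n(\cN)\to q>0,\qquad \liminf_n\cR(Q_n)\ge\cR(Q),\qquad \limsup_nW_p^p(Q_n,P'')\le u+t'.
\end{align*}
For large $n$, put $Q_n'=qQ_n^{\cN}+(1-q)Q_n^{\Xi\setminus\cN}$, omitting the second term if $q=1$. Then $Q_n'\in\cQ$ and $\cR(Q_n')=\cR(Q_n)$. The total variation distance between $Q_n'$ and $Q_n$ is $|q-Q_n(\cN)|$. Since $c\le1$, the transport cost to $P''$ increases by at most this amount. It is therefore eventually below $u+t$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:pop}]
The first inequality is immediate. Let $Q_0$ be feasible in \eqref{eq:V}, and take $v<\min_kU_{P_k}(\beta,\eps_k^p)$. Choose $Q_j\in\cQ$ with $W_p(Q_j,P_j)\le\eps_j$ and $\cR_\beta(Q_j)>v$. Every mixture $Q=\sum_jw_jQ_j$ lies in $\cQ$. It also satisfies $\cR_\beta(Q)>v$, because $Q^{\cN}$ is a mixture of the $Q_j^{\cN}$. It remains to choose $w$ so that $W_p(Q,P_k)\le\kappa^*\eps_k$ for all $k$.

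For $j\ne k$, the triangle inequality through $P_j$ and $Q_0$ gives $W_p(Q_j,P_k)\le2\eps_j+\eps_k$. Convexity then gives $W_p^p(Q,P_k)\le\eps_k^p\sum_jw_jA_{jk}$. A minimizer in \eqref{eq:game} yields the factor $\kappa_p(\br)$.

In case (c), glue optimal couplings to obtain $Z\sim Q_0$, $X_j\sim P_j$ and $Y_j\sim Q_j$. In the Hilbert space $L^2$, both $X_j-Z$ and $E_j:=Y_j-X_j$ have norm at most $\rho$. For $\lambda\in\Delta_K$, write $\overline X=\sum_j\lambda_jX_j$ and $\var X=\sum_j\lambda_j\|X_j-\overline X\|_{L^2}^2$, and likewise for $Y$ and $E$. Then $\var X\le\rho^2$, $\var E+\|\overline E\|_{L^2}^2\le\rho^2$ and $\var Y\le2\var X+2\var E$. Hence
\begin{align*}
\sum_{j,k}\lambda_j\lambda_k\|Y_j-X_k\|_{L^2}^2=\var Y+\var X+\|\overline E\|_{L^2}^2\le5\rho^2.
\end{align*}
For every $\lambda$, some $j$ therefore satisfies $\sum_k\lambda_kW_2^2(Q_j,P_k)\le5\rho^2$. The minimax theorem gives $w$ with $\sum_jw_jW_2^2(Q_j,P_k)\le5\rho^2$ for all $k$, and convexity completes the proof.
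\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
For (i), apply Theorem~\ref{th:ball} to each source with confidence $1-\delta/K$. This gives
\begin{align*}
\min_kU_{P_k}(\beta,\eps_k^p)\le\widehat V(\beta)\le\min_kU_{P_k}\big(\beta,(\gamma\eps_k)^p\big).
\end{align*}
Now apply Proposition~\ref{pr:pop} with the radii $\beps$ and $\gamma\beps$.

For (ii), put $P_w=\sum_kw_kP_k$. Theorem~\ref{th:ball} gives $U_{P_w}(\beta,w^\top\beps)\le\widehat V(\beta)\le U_{P_w}(\beta,w^\top\beps+2t)$. By convexity, every law feasible in \eqref{eq:V} is within $w^\top\beps$ of $P_w$. This proves the lower bound. Compatibility implies $W_1(P_j,P_k)\le\eps_j+\eps_k$, so any $Q$ within $w^\top\beps+2t$ of $P_w$ satisfies
\begin{align*}
W_1(Q,P_k)\le w^\top\beps+2t+\sum_{j\ne k}w_j(\eps_j+\eps_k)=\eps_k+2\sum_{j\ne k}w_j\eps_j+2t=\eps_k'.
\end{align*}
This proves the upper bound.
\end{proof}

\section{Proofs of results in Section \ref{sec:lower}}

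\subsection{Proof of Theorem \ref{th:lower}}

We first construct sampling intensities for which repeated observations at one location carry almost no information.

\begin{lemma}[Balanced intensities]\label{lm:intensity}
Let $J\ge1$ be an integer, $\eta\in(0,1)$ and $t_0=\eta/(27J)$. There is a random pair $(T,F)\in[t_0,J/8]\times\{0,1\}$ with $\E[T\id\{F=1\}]\le\eta t_0$ such that a variable $S$ that is Poisson with mean $T$ given $(T,F)$ satisfies
\begin{align*}
\Pr(S=n,F=0)=\Pr(S=n,F=1)\quad\text{for }2\le n\le J+1,\qquad \Pr(S\ge J)\le e^{-J}.
\end{align*}
\end{lemma}

\begin{proof}
Put $t_i=i^2/(8J)$ for $i\in[J]$, and let $L_1,\dots,L_J$ be the Lagrange polynomials for these nodes. Since $0<t_0<t_1$,
\begin{align*}
|L_i(t_0)|\le\prod_{j\in[J]\setminus\{i\}}\frac{j^2}{|j^2-i^2|}=\frac{2(J!)^2}{(J-i)!\,(J+i)!}=2\prod_{j=1}^i\Big(1-\frac i{J+j}\Big)\le2e^{-i^2/(2J)}.
\end{align*}
Define the signed measure
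\begin{align*}
\nu=\delta_{t_0}-\sum_{i=1}^JL_i(t_0)\,\frac{e^{-t_0}t_0^2}{e^{-t_i}t_i^2}\,\delta_{t_i}.
\end{align*}
Interpolation is exact up to degree $J-1$, so $\int e^{-t}t^n\,d\nu=0$ for $2\le n\le J+1$. Moreover,
\begin{align*}
\sum_{i=1}^Jt_i\,|\nu(\{t_i\})|\le\sum_{i=1}^J\frac{16Jt_0^2}{i^2}\le27Jt_0^2=\eta t_0.
\end{align*}
Draw $T$ from $|\nu|$, normalized by its total mass, which is at least one. Set $F=1$ exactly when $\nu(\{T\})<0$. The last two relations give the moment bound and the equalities. Finally, $\Pr(S\ge J)\le(J/8)^J/J!\le(e/8)^J\le e^{-J}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Let $H\ge1$ bound the norms of all template points, including the atoms of $Q^+$. Since $\kappa<\chi$, we can fix $\eta\in(0,1/20)$ and $v$ with
\begin{align}\label{eq:gap}
\sum_k\lambda_k\Big(\kappa(1+\eta)^{1/p}r_k+2H(20\eta)^{1/p}\Big)^p<v<(1-20\eta)\,\E_{Q^+}[f].
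\end{align}
Define $s$ by $\rho^p=a(1+\eta)s^p$. We take $c\le a^{1/p}/(12H)$. Since $M\ge1/c$, decreasing $c$ makes $M$ as large as required below.

\emph{Step 1: the decision problem.}
Let $\cN$ contain the ball of radius $R$ around $\xi^\circ$. We have $6Hs\le R/2$. By a volume comparison, the concentric ball of radius $R/2$ contains sites $o_1,\dots,o_M$ at mutual distance at least $6Hs$. If $a<1$, fix $\xi_0\in\Xi\setminus\cN$, which is farther than $6Hs$ from every site. If $a=1$, omit $\xi_0$ throughout. With $\psi(u)=\min\{1,(2-u/H)_+\}$, set
\begin{align*}
\ell(0,\xi)=s^pv,\qquad \ell(1,\xi)=s^p\sum_{j=1}^M\psi\Big(\frac{\|\xi-o_j\|}s\Big)f\Big(\frac{\xi-o_j}s\Big).
\end{align*}
The second loss is nonnegative and Lipschitz.

\emph{Step 2: two random families of sources.}
Let $J=\lceil\log(100M)\rceil$. For each site, independently draw $(T_j,F_j)$ as in Lemma~\ref{lm:intensity} and an independent uniform label $G_j\in\cG$. Put $Z=\sum_jT_j\ge Mt_0$ and $m_j=T_j/Z$. Under hypothesis $\theta\in\{0,1\}$, call site $j$ \emph{labeled} if $F_j=\theta$ and \emph{averaged} otherwise.

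At a labeled site, let $\pi_{j,k}$ be the point mass at $o_j+sx_{G_j,k}$. At an averaged site, let it be the image of $\pi_k$ under $\xi\mapsto o_j+s\xi$. The sources are
\begin{align*}
P_k=a\sum_jm_j\pi_{j,k}+(1-a)\delta_{\xi_0}.
\end{align*}
Define $Q_0$ by the same formula, using the point $o_j+sz_{G_j}$ at labeled sites and the image of $Q^+$ at averaged sites. Then $Q_0(\cN)=a$, and $W_p^p(Q_0,P_k)\le as^p\sum_jm_jc_{j,k}$, where $c_{j,k}=\|z_{G_j}-x_{G_j,k}\|^p$ at labeled sites and $c_{j,k}=r_k^p$ at averaged sites.

Given all $(T_j,F_j)$, the sum $\sum_jm_jc_{j,k}$ has mean at most $r_k^p$ by \eqref{eq:template}. Its variance is at most
\begin{align*}
(2H)^{2p}\max_jm_j\le(2H)^{2p}\,\frac{27J^2}{8\eta M}.
\end{align*}
For large $M$, Chebyshev's inequality bounds these sums by $(1+\eta)r_k^p$, for all $k$, with probability at least $0.99$. In that case $Q_0$ is feasible in \eqref{eq:V}. By Markov's inequality, $\sum_jm_j\id\{F_j=1\}\le20\eta$ with probability at least $0.95$. Call the draw \emph{good} if both events occur.

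\emph{Step 3: a competitive decision identifies $\theta$.}
Fix a good draw. If $\theta=1$, the averaged sites have weight at least $1-20\eta$, so
\begin{align*}
V_{\bP}(1,\beps)\ge\cR_1(Q_0)\ge(1-20\eta)s^p\,\E_{Q^+}[f]>s^pv.
\end{align*}
Only decision $0$ then satisfies the competitiveness inequality.

If $\theta=0$, let $S_k=\{o_j+sx_{G_j,k}:j\in[M]\}\cup\{\xi_0\}$. We claim that
\begin{align}\label{eq:pointwise}
\ell(1,\xi)\le\sum_k\lambda_k\dist(\xi,S_k)^p\qquad\forall\xi\in\Xi.
\end{align}
If the left side is positive, then $\|\xi-o_j\|<2Hs$ for one site $j$. The point $o_j+sx_{G_j,k}$ is within $3Hs$ of $\xi$, and all other points of $S_k$ are farther away. So \eqref{eq:pointwise} follows from the definition of $f$.

Under $P_k$, the function $\dist(\cdot,S_k)$ vanishes except on the averaged sites. These have mass at most $20\eta a$, and there the function is at most $2Hs$. For $Q\in\cQ$ with $W_p(Q,P_k)\le\kappa\eps_k$ for all $k$, Minkowski's inequality and \eqref{eq:gap} give
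\begin{align}\label{eq:low}
\cR_1(Q)\le\frac1a\,\E_Q[\ell(1,\xi)]\le\frac1a\sum_k\lambda_k\Big(W_p(Q,P_k)+2Hs(20\eta a)^{1/p}\Big)^p\le s^pv',
\end{align}
where $v'<v$ is the left side of \eqref{eq:gap}. Only decision $1$ then satisfies the competitiveness inequality.

\emph{Step 4: the hypotheses cannot be distinguished.}
Let site $j$ emit a Poisson number of observations with mean $T_j$. Each observation independently receives a uniform source index $k$ and a location drawn from $\pi_{j,k}$. Under each hypothesis, the outputs of different sites are independent.

Let $\mathcal L_n$ and $\mathcal L_n'$ be the laws of $n$ observations from a labeled and an averaged site, after integrating out $G_j$. They do not depend on $T_j$, and they coincide for $n\le1$ by the definition of $\pi_k$. Changing $\theta$ exchanges their weights $\Pr(S=n,F=0)$ and $\Pr(S=n,F=1)$, which are equal for $2\le n\le J+1$. Hence one site's output laws differ by at most $e^{-J}$ in total variation. The full output laws differ by at most $Me^{-J}\le0.01$.

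Suppose that a $\kappa$-competitive procedure with confidence $3/4$ uses $N\le Mt_0/(2K)$ samples per source. Given the draw in Step 2, the observations with index $k$, in random order, are a Poisson number of independent samples from $\sum_jm_j\pi_{j,k}$. This number has mean $Z/K$, and different sources are independent. By Chebyshev's inequality, every source has at least $N$ observations, except with probability $4K^2/(Mt_0)\le0.01$ for large $M$. Keeping $N$ of them and replacing each by $\xi_0$ with probability $1-a$ simulates $N$ samples from each $P_k$.

By Step 3, running the procedure identifies $\theta$ with error at most $0.25+0.06+0.01=0.32$ under each hypothesis. But the two errors of any test sum to at least $0.99$. This contradiction shows that $N^*>Mt_0/(2K)=\eta M/(54KJ)$, which is at least $cM/\log M$ for small $c$.
\end{proof}

\subsection{Proofs of Proposition \ref{pr:templates} and Remark \ref{rem:news}}

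\begin{proof}[Proof of Proposition~\ref{pr:templates}]
\emph{Case (a): a segment.}
Substituting $\lambda_k\propto\mu_k/r_k$ in \eqref{eq:game} gives
\begin{align*}
\kappa_1(\br)=1+2\max_{\lambda\in\Delta_K}\frac{\min_jr_j(1-\lambda_j)}{\lambda^\top\br}.
\end{align*}
Fix a maximizer $\lambda$ and a unit vector $\mathbf e$. Put $u_j=\lambda_jr_j$, $v_j=r_j-u_j$ and $\vartheta=\min_jv_j$. For $g=(i,\varsigma)\in[K]\times\{-1,1\}$, let
\begin{align*}
z_g=-\varsigma Ku_i\,\mathbf e,\qquad x_{g,k}=\varsigma Kr_i\big(\id\{k=i\}-\lambda_i\big)\mathbf e.
\end{align*}
Then $\|z_g-x_{g,k}\|=Kr_k\id\{k=i\}$, which has average $r_k$. Since $\sum_k\lambda_kx_{g,k}=0$, convexity of the norm gives $f(\xi)\ge\|\xi\|$.

The law $\pi_k$ is that of $\varsigma KY\mathbf e$, where $\varsigma$ is an independent random sign and $Y$ is uniform on the list $(u_1,\dots,u_K)$ with $u_k$ replaced by $v_k$. Define $Q^+$ in the same way, with $u_1$ replaced by $u_1+2\vartheta$. Then $\E_{Q^+}[f]\ge\lambda^\top\br+2\vartheta$, so $\chi\ge\kappa_1(\br)$.

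It remains to check that $W_1(Q^+,\pi_k)\le r_k$. We match equal signs and the common list entries. For $k=1$, the cost is $|u_1+2\vartheta-v_1|\le u_1+v_1=r_1$. For $k\ne1$, matching $u_k$ with $u_1$ and $u_1+2\vartheta$ with $v_k$ costs
\begin{align*}
|u_k-u_1|+|u_1+2\vartheta-v_k|=\max\big\{|u_k+2\vartheta-v_k|,\ |r_k-2(u_1+\vartheta)|\big\}.
\end{align*}
The first term is at most $r_k$ because $0\le\vartheta\le v_k$. The second is at most $r_k$ because $0\le u_1+\vartheta\le r_1\le r_k$.

\emph{Case (b): a box.}
For $S\subseteq[K]$, let $y_S=\sum_{j\in S}2r_j\mathbf e_j$, where the $\mathbf e_j$ are coordinate vectors. The labels are the sets of even cardinality. Put $z_S=y_S$ and $x_{S,k}=(y_S+y_{S\triangle\{k\}})/2$, and let $Q^+$ be uniform on the odd vertices. Each edge in direction $k$ has one even and one odd endpoint, both at distance $r_k$ from its midpoint. This proves \eqref{eq:template}.

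Take $\lambda_k=\mu_k/r_k^p$ for a maximizer $\mu$ in \eqref{eq:game}, so that $\sum_k\lambda_kr_k^p=1$. If $S$ is even and $S'$ is odd, choose $j\in S\triangle S'$. For every $k$,
\begin{align*}
\|y_{S'}-x_{S,k}\|_1=r_k+2\sum_{i\in(S\triangle S')\setminus\{k\}}r_i\ge r_kA_{jk}^{1/p}.
\end{align*}
Thus $f(y_{S'})\ge\min_j\sum_k\mu_kA_{jk}=\kappa_p(\br)^p$, and $\chi\ge\kappa_p(\br)$.

\emph{Case (c): a polygon.}
Let $y_i$, with indices modulo $4n$ and $n\ge2$, be the vertices of a regular $4n$-gon with unit sides centered at the origin. For $g\in[n]$, put $z_g=y_{4g}$, $x_{g,1}=y_{4g+1}$ and $x_{g,k}=y_{4g-1}$ for $k\ge2$. Let $Q^+$ be uniform on the vertices $y_{4g+2}$, and let $\lambda=(1/2,1/2,0,\dots,0)$. Moving one step along the polygon proves \eqref{eq:template}.

An atom of $Q^+$ is at least one step from both $x_{g,1}$ and $x_{g,2}$, and at least three steps from one of them. Hence
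\begin{align*}
\chi^2\ge\frac12\Big(1+\frac{\sin^2(3\pi/(4n))}{\sin^2(\pi/(4n))}\Big)\longrightarrow5\qquad\text{as }n\to\infty.
\end{align*}

In all three cases, $H$, $\lambda$ and the lower bound on $\chi$ depend only on $(K,\br,p,\kappa)$. The proof of Theorem~\ref{th:lower} depends on the template only through these quantities.
\end{proof}

\begin{proof}[Proof of Remark~\ref{rem:news}]
Use template (a) along the $y$-axis. Place $\xi_0$ and the sites in the hyperplane $y=0$, which leaves room for order $\rho^{-(d-1)}$ sites. Take $\ell(1,\xi)=|y|$. Its mean under each copy of $Q^+$ is $s\kappa^*\lambda^\top\br$, so we use $\kappa^*\lambda^\top\br$ in place of $\E_{Q^+}[f]$.

Only \eqref{eq:pointwise} needs a new proof. If $x$ is within $Hs$ of the covariate of site $j$, the nearest point of each $S_k$ belongs to that site, and \eqref{eq:pointwise} follows from $\sum_k\lambda_kx_{G_j,k}=0$. Otherwise $\dist(\xi,S_k)\ge|y|$ for every $k$, because the site points have $y$-coordinate at most $Hs$ in absolute value and $\xi_0$ has $y$-coordinate zero.
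\end{proof}

\section{Proofs of results in Section \ref{sec:hidden}}

\begin{proof}[Proof of Theorem~\ref{th:hidden}]
A Hamming ball of radius $K-1$ has at most $(m+1)^K$ points. Greedy selection therefore gives $M\ge(KN)^2/\delta$ contexts $z^1,\dots,z^M$ at mutual distance at least $K$. Let $\upsilon$ be uniform on them. For shifts $\varsigma\in[K]^M$, with source indices read modulo $K$, define
\begin{align*}
P_k^\varsigma=\frac1M\sum_{j=1}^MP_{k+\varsigma_j}\otimes\delta_{z^j}.
\end{align*}
If $Q$ is feasible for $\bP$, then $Q\otimes\upsilon$ is feasible for $\bP^\varsigma$. So $\bP^\varsigma$ is compatible and $V_{\bP}\le V_{\bP^\varsigma}$.

For the upper bound, let $Q'$ be feasible for $\bP^\varsigma$, and let $Q$ be its $\xi$-marginal. Glue optimal couplings to obtain $(\xi,z)\sim Q'$ and $(\xi_k,z_k)\sim P_k^\varsigma$. Let $E$ be the event that all $z_k$ coincide. On $E$, when their common value is $z^j$, set $\zeta_{k+\varsigma_j}=\xi_k$. For every Borel set $B$,
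\begin{align*}
\Pr(E,\ \zeta_i\in B)\le\sum_j\Pr\big(z_{i-\varsigma_j}=z^j,\ \xi_{i-\varsigma_j}\in B\big)=P_i(B).
\end{align*}
Using extra randomness, we can thus define $\zeta_i$ outside $E$ so that $\zeta_i\sim P_i$. On $E$, we have $\sum_i\|\xi-\zeta_i\|^p=\sum_k\|\xi-\xi_k\|^p$. Outside $E$, we have $\sum_i\|\xi-\zeta_i\|^p\le K\le\sum_k\|z-z_k\|_1$. Taking expectations gives $\sum_iW_p^p(Q,P_i)\le K\rho^p$. Since $Q$ and $Q'$ have the same event mass and conditional loss, $V_{\bP^\varsigma}\le V^{\rm II}_{\bP}$.

Finally, consider the instance in which every source equals $\overline P\otimes\upsilon$. It is compatible by convexity, and its value is at least $U_{\overline P}(\rho^p)$. On this instance, honesty gives $\widehat V\ge U_{\overline P}(\rho^p)$ with probability at least $1-\delta$.

Now draw the shifts independently and uniformly, and sample from $\bP^\varsigma$. The $KN$ observed contexts have the same law in the two experiments. Whenever they are distinct, the observations $\xi$ are conditionally independent with law $\overline P$ in both. The two sample laws therefore differ by at most $\binom{KN}2/M\le\delta$ in total variation. Averaging over the shifts, some $\varsigma$ satisfies $\Pr(\widehat V\ge U_{\overline P}(\rho^p))\ge1-2\delta$. Take $\bP'=\bP^\varsigma$.
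\end{proof}

\end{document}
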